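# Transience of the balanced excited random walk on $\mathbb Z^4$ by counting visits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Benjamini, Kozma and Schapira that the $M(2,2)$ walk is transient. The only random walk estimate used is the size of the central binomial coefficient. The proof also sharpens their return bound and gives a rate of escape.

## 1. The result and earlier work

The $M(2,2)$ walk $S_t=(X_t,Y_t)\in\mathbb Z^2\times\mathbb Z^2$ starts at $0$. If $S_t\notin\{S_0,\dots,S_{t-1}\}$, then $X$ makes a planar simple random walk step and $Y$ stays put. Otherwise $Y$ makes such a step and $X$ stays put.

**Theorem.** *Almost surely, $S$ visits every site only finitely often. Moreover, there is an absolute constant $C$ such that for all $z\in\mathbb Z^4$ and all integers $n\ge3$,*
$$
\mathbb P\big(S_t=z\text{ for some }t\in[n,2n]\big)\le C\,\frac{\log\log n}{(\log n)^2}. \tag{1}
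$$

**Earlier work.** Transience is due to Benjamini, Kozma and Schapira [3]. They proved (1) for $z=0$, with $(\log\log n)^2$ in the numerator. To my knowledge, theirs is the simplest proof so far. It is the one described and reused in the survey [4].

The Lyapunov criterion of Peres, Popov and Sousi [5] does not apply, because both step laws have covariance of rank two. Much longer arguments prove transience of the two three-dimensional versions (Peres, Schapira and Sousi [7]; Peres and Qin [6]). Versions in which the two step laws share coordinates are treated in [4, 6, 8].

**What is new.** I keep the outer frame of [3]: write $S$ in terms of two independent planar walks, and apply Borel–Cantelli on dyadic time intervals. The work in [3] lies in three estimates, and each is replaced here by a count of a few lines.

| Estimate | Proof in [3] | Proof here |
|---|---|---|
| $X$ moves often | A cited escape probability, an exponential tail for local times, a union bound over sites, and a case split between the components | One expected number of pairs, and Cauchy–Schwarz |
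| $Y$ moves often | Backtracking and the Azuma–Hoeffding inequality | Backtracking, now counted by a binomial variable |
| A planar walk rarely hits a given point late | Three cited results: the local limit theorem, a hitting estimate from potential theory, and an exit time bound | One expected number of visits |

The first two rows use the fact that **$X+Y$ is exactly a simple random walk**. The third replaces estimates in space by a sum over time. As a result, none of the five outside results used in [3] is needed.

The individual devices are known. Projections analogous to $X+Y$ appear for other balanced walks in Angel, Holmes and Ramírez [1] and in Qin [8]. The Cauchy–Schwarz bound on a range is standard (see, e.g., [2, §2.3]), and so is bounding a hitting probability by a ratio of expected numbers of visits. The contribution is that these devices suffice for the whole theorem.

## 2. The one input

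A simple random walk $U$ on $\mathbb Z^2$ started at $0$ satisfies Pólya's classical bounds
$$
\mathbb P(U_j=x)\le\frac1{j+1}\quad(j\ge0,\ x\in\mathbb Z^2),\qquad \mathbb P(U_{2i}=0)\ge\frac1{4i}\quad(i\ge1). \tag{2}
$$

For completeness, here is the proof. The sum and the difference of the coordinates of $U$ are independent $\pm1$ walks. The largest atom of such a walk at time $2i-1$ or $2i$ is $c_i=\binom{2i}{i}4^{-i}$, and $\mathbb P(U_{2i}=0)=c_i^2$. Since $c_{i+1}/c_i=(2i+1)/(2i+2)$, the sequence $(2i+1)c_i^2$ decreases from its value $1$ at $i=0$, while $4ic_i^2$ increases from its value $1$ at $i=1$. This gives (2).

Summing (2), we see that $G_n:=\sum_{j=0}^{n-1}\mathbb P(U_j=0)$ satisfies
$$
\tfrac14\log n\le G_n\le 1+\log n .
$$

## 3. Proof of the theorem

Let $U$ and $V$ be independent planar simple random walks started at $0$. Build $S$ by using the next unused increment of $U$ for each $X$-step, and the next unused increment of $V$ for each $Y$-step. A possible trajectory of length $t$ prescribes exactly $t$ of these increments, so it has the correct probability $4^{-t}$. Thus
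$$
S_t=(U_{a_t},V_{b_t}),
$$
where $a_t$ and $b_t$ count the $X$-steps and $Y$-steps among the first $t$ steps. By the rule of the walk, $a_t=|\{S_0,\dots,S_{t-1}\}|$.

Put $W=X+Y$. Whichever component moves, the next increment of $W$ is uniform on the four unit vectors, given the past. So $W$ is a planar simple random walk.

**Step 1: $X$ moves often.** Let $\ell(v)$ be the number of visits of $S$ to $v$ at times $0,\dots,n-1$. Then $Q=\sum_v\ell(v)^2$ counts the ordered pairs $s,t<n$ with $S_s=S_t$. Each such pair has $W_s=W_t$, so $\mathbb EQ\le2nG_n$. The function $\ell$ has sum $n$ and is supported on $a_n$ sites, so $n^2\le a_nQ$ by Cauchy–Schwarz. Markov's inequality gives, for $m>0$,
$$
\mathbb P(a_n<m)\le\mathbb P(Q>n^2/m)\le 2mG_n/n. \tag{3}
$$

**Step 2: $Y$ moves often.** Take $\lfloor n/3\rfloor$ disjoint triples of consecutive steps among the first $n$ steps. Suppose that in some triple the second step of $W$ reverses the first. That triple contains a $Y$-step: if its first two steps are $X$-steps, they return $S$ to a visited site, and the third is a $Y$-step. These reversals are independent and each has probability $1/4$. So $b_n$ is at least a $\mathrm{Binomial}(\lfloor n/3\rfloor,\frac14)$ variable, and Chebyshev's inequality gives
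$$
\mathbb P(b_n<n/13)=O(1/n). \tag{4}
$$

**Step 3: late hits are rare.** For $x\in\mathbb Z^2$ and $0<m\le n$, let $h(x,m)$ be the probability that $U$ visits $x$ during $[m,2n]$. Given the first such visit, at time $\tau$, the expected number of visits to $x$ during $[\tau,\tau+n)$ is $G_n$. All these visits lie in $[m,3n)$. So by (2),
$$
h(x,m)\,G_n\le\sum_{m\le j<3n}\mathbb P(U_j=x)\le\log\frac{3n}{m}. \tag{5}
$$

**Conclusion.** Let $z=(x,y)$ and $m=n/(\log n)^3$. Suppose that $a_n\ge m$, that $b_n\ge n/13$, and that $S_t=z$ for some $t\in[n,2n]$. Then $U$ visits $x$ during $[m,2n]$, and $V$ visits $y$ during $[n/13,2n]$. These last two events are independent, since both intervals are deterministic. By (3), (4) and (5), the probability in (1) is therefore at most
$$
\frac{2G_n}{(\log n)^3}+O\Big(\frac1n\Big)+\frac{\log\big(3(\log n)^3\big)}{G_n}\cdot\frac{\log39}{G_n}
=O\Big(\frac{\log\log n}{(\log n)^2}\Big).
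$$
This proves (1). For $n=2^k$ the bound is $O(k^{-2}\log k)$, which is summable. By Borel–Cantelli, each of the countably many sites $z$ is almost surely visited only finitely often. $\qquad\blacksquare$

## 4. Complements

Nothing in this section is needed for the theorem.

**Initially visited sites.** As remarked in [3], transience persists if a finite set $F$ is declared visited before time $0$. The only change in our proof is in Step 1. There $n^2\le(a_n+|F|)Q$, so the final bound in (3) becomes $2(m+|F|)G_n/n$.

**Rate of escape.** Counting visits to a ball instead of a point gives the following result, which I have not seen stated for $M(2,2)$. By a different method, Qin [8] obtained the escape rate $t^{1/2+o(1)}$ for three other balanced walks.

**Corollary.** *For every $\varepsilon\in(0,\frac12)$, almost surely, for all large $t$,*
$$
\|S_t\|_1>\sqrt t\,\exp\big(-(\log t)^{1/2+\varepsilon}\big).
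$$

*Proof.* Let $1\le r\le\sqrt n/2$ and $B_r=\{x\in\mathbb Z^2:\|x\|_1\le r\}$. Let $Z$ be a $\pm1$ walk and let $j\ge r^2$. By Chebyshev's inequality, $Z_j$ gives mass at least $3/4$ to $[-2\sqrt j,2\sqrt j]$. This interval contains at most $3\sqrt j$ integers with the parity of $j$, and at least $r/2$ of them lie in $[-r,r]$. Their masses do not increase with distance from $0$, so $\mathbb P(|Z_j|\le r)\ge r/(8\sqrt j)$. Taking the sum and difference of coordinates, as in Section 2, we get
$$
\mathbb P(U_j\in B_r)=\mathbb P(|Z_j|\le r)^2\ge\frac{r^2}{64j}.
$$

Sum this over $r^2\le j<n$. It follows that a planar walk started anywhere in $B_r$ spends expected time at least $cr^2\log(n/r^2)$ in $B_{2r}$ before time $n$, where $c>0$ is absolute. By (2), the expected time that $U$ spends in $B_{2r}$ during $[m,3n)$ is at most $25r^2\log(3n/m)$. As in Step 3,
$$
\mathbb P\big(U\text{ visits }B_r\text{ during }[m,2n]\big)\le\frac{25\log(3n/m)}{c\log(n/r^2)}.
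$$
Using this in place of (5) in the conclusion of Section 3 gives
$$
\mathbb P\big(\|S_t\|_1\le r\text{ for some }t\in[n,2n]\big)=O\Big(\frac{\log\log n}{(\log(n/r^2))^2}\Big).
$$

For large $k$, take $n=2^k$ and $r=\sqrt{2n}\,\exp(-(\log n)^{1/2+\varepsilon})$. The bound is then $O(k^{-1-2\varepsilon}\log k)$, which is summable. Since $r\ge\sqrt t\,\exp(-(\log t)^{1/2+\varepsilon})$ for all $t\in[n,2n]$, Borel–Cantelli completes the proof. $\qquad\blacksquare$
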